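\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\EE{\mathbf E}
\def\PP{\mathbf P}
\def\cL{\mathcal L}
\def\cF{\mathcal F}
\def\cU{\mathcal U}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cX{\mathcal X}
\def\fu{\mathfrak u}
\def\fm{\mathfrak m}

\title{Averaging and mixing for stochastic PDEs, uniformly in the volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the damped and driven Schr\"odinger equation with a saturated Hamiltonian nonlinearity and a space-homogeneous noise, on large tori and in the whole space of dimension at most three. For a nonlinearity and a noise of any size we prove that fast dispersion makes the equation exponentially mixing, at almost the rate of its linear part, and that averaging holds uniformly in time and in the volume.
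\end{abstract}

\maketitle

\section{Introduction}

Averaging replaces a weakly nonlinear stochastic PDE, on the time scale of its nonlinear and random terms, by a simpler effective equation. For Schr\"odinger equations on a fixed torus this was justified in \cite{HKM}. Huang and Kuksin \cite{HK} proved that the approximation persists for all times, provided that the effective equation is mixing. These results use compactness and do not control the dependence on the period $L$ of the torus, whereas in wave turbulence $L$ goes to infinity (see \cite{DK}). If $L=\infty$ and the force is homogeneous in space, then mixing itself is in question. Stationary measures exist \cite{Rou}, but the energy is infinite, and the known proofs of uniqueness for Ginzburg--Landau and Schr\"odinger equations need a force which decays at infinity (see \cite{NZ,NP}).

In this work we prove mixing and averaging uniformly in $L$, including $L=\infty$, for equations with a saturated Hamiltonian nonlinearity. We assume no relation between the sizes of the nonlinearity, the noise and the damping. Uniqueness of the stationary measure is produced by the dispersion, in the following way. The difference of two solutions splits into a coherent part and an incoherent part. The first one feels only the average of the nonlinearity over the recent noise, and this average conserves the $L^2$-norm. The second one is a slowly varying phase modulation of the noise. It is not small, but it does not change the local statistics of the field, and so does not act back on the solution.

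The results are stated in Section~\ref{s2}. In Section~\ref{s3} we derive mixing from a contraction estimate on tori of moderate size, which is proved in Section~\ref{s4}. Section~\ref{s5} treats the averaging.

\medskip
\noindent{\it Notation.} We identify $\C$ with $\R^2$, so differentials of maps $\C\to\C$ are real-linear. By $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ we denote the norm and the real scalar product in $L^2$, and by $B$ the unit ball centred at the origin. On a torus $|x|$ is the distance to the origin. For a random function $X$ we put $\|X\|_{(p)}=(\EE\|X\|^p)^{1/p}$, and we use the same symbol for the $L^p$-norm of a random number. Complex Gaussian variables are centred and circular. Constants $C,c>0$ never depend on $\e$ or $L$.

\section{CGL: the setting and results}\label{s2}

Let $1\le d\le3$, let $\T_L=(\R/L\Z)^d$ for $1\le L<\infty$, and let $\T_\infty=\R^d$. On $\T_L$ we consider the complex Ginzburg--Landau (CGL) equation
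\[
u_t-i\Delta u=\e\big(\Delta u-\gamma u+F(u)\big)+\sqrt\e\,\eta,\qquad \gamma>0,\quad 0<\e\le1 .
\]
In the slow time, which we again call $t$, it becomes
\begin{equation}\label{eq}
\dot u=\cL_0u+F(u)+\eta,\qquad \cL_0=(1+i\e^{-1})\Delta-\gamma .
\end{equation}

\begin{assumption}\label{ass}
(1) $F(u)=if(|u|^2)u$, where $f$ is real and smooth, and $F$ is bounded together with each of its derivatives.

(2) $\eta=b*\dot W$, where $b\in C_0^\infty(\R^d)$ and $W(t)$, $t\in\R$, is a complex cylindrical Wiener process in $L^2(\T_L)$, normalised by $\EE|\int\bar\psi\,W(t)\,dx|^2=|t|\,\|\psi\|^2$.
\end{assumption}

We write $\cF_t$ for the filtration of $W$ and $\EE_t=\EE(\cdot\mid\cF_t)$. The phase space is
\[
\cX=\Big\{u:\ [u]:=\operatorname{ess\,sup}\frac{|u(x)|}{1+|x|}<\infty\Big\},
\]
regarded as a Borel subset of $L^2_{loc}$. Since $F$ is bounded and Lipschitz, for $u_0\in\cX$ eq.~\eqref{eq} has a unique mild solution $u(t;u_0)\in\cX$. It depends continuously on $u_0$ in $L^2(e^{-|x|}dx)$ and defines a Markov process. Our small parameter is
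\[
h=\max(\e,L^{-1}).
\]

\begin{theorem}\label{t1}
Let Assumption~\ref{ass} hold and $0<\gamma'<\gamma$. There are $h_0,M>0$, depending only on $d,\gamma,\gamma',f,b$, such that the following holds if $h\le h_0$.

i) For any $u_0,u_0'\in\cX$ and $t\ge0$,
\begin{equation}\label{sync}
\EE\|u(t;u_0)-u(t;u_0')\|_{L^2(B)}\le h^{-M}e^{-\gamma't}\big(1+[u_0]+[u_0']\big)^M .
\end{equation}

ii) Eq.~\eqref{eq} has a unique stationary measure $\mu_{\e,L}$ on $\cX$. It is homogeneous, and for every $1$-Lipschitz function $\Phi$ on $L^2(B)$,
\begin{equation}\label{mix}
\Big|\EE\Phi(u(t;u_0))-\int\Phi\,d\mu_{\e,L}\Big|\le h^{-M}e^{-\gamma't}(1+[u_0])^M .
\end{equation}
\end{theorem}

By translation, the same holds on any unit ball, with $[\,\cdot\,]$ centred at that ball. The case $F=0$ shows that $\gamma'$ cannot exceed $\gamma$.

To describe the solutions, let $\zeta(t)$ be the solution with $F=0$ and $u_0=0$. It is a homogeneous Gaussian field with spectrum and variance
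\[
n_t(k)=|\hat b(k)|^2\int_0^te^{-2s(|k|^2+\gamma)}ds,\qquad \rho(t)=L^{-d}\sum_{k\in(2\pi/L)\Z^d}n_t(k)
\]
(for $L=\infty$ the sum is $(2\pi)^{-d}\int dk$). The functions $n_t$, $0\le t\le\infty$, are bounded in the Schwartz space. If $\xi$ is a complex Gaussian variable with variance $\rho$, then $\EE DF(\xi)$ is the multiplication by $i\nu(\rho)$, where
\[
\nu(\rho)=\EE\big(f(|\xi|^2)+|\xi|^2f'(|\xi|^2)\big)
\]
is a bounded Lipschitz function of $\rho$. The {\it effective equation} for large volumes is
\begin{equation}\label{eff}
\dot a=\cL_0a+i\nu(\EE|a|^2)\,a+\eta,\qquad a(0)=0 .
\end{equation}
Its solution $a(t)$ has the same law as $\zeta(t)$, and this law does not depend on $\e$.

\begin{theorem}\label{t2}
Under Assumption~\ref{ass} there is $c>0$ such that for all small $h$,
\[
\sup_{t\ge0}\ \sup_x\ \EE|u(t,x;0)-a(t,x)|^2\le h^c .
\]
\end{theorem}

Put $\nu_*=\nu(\rho(\infty))$ and $\cL=\cL_0+i\nu_*$, and let $z$ be the stationary solution of $\dot z=\cL z+\eta$. Its spectrum is $n_\infty$.

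\begin{corollary}\label{cor}
For small $h$, eq.~\eqref{eq} has a stationary solution $u^{st}$ with $\EE|u^{st}(t,x)-z(t,x)|^2\le h^c$. So when $\e\to0$ and $L\to\infty$, in any relation to each other, $\mu_{\e,L}$ converges weakly in $L^2_{loc}$ to the homogeneous Gaussian measure with spectrum $|\hat b(k)|^2/(2|k|^2+2\gamma)$.
\end{corollary}

\begin{remark}
1) If $\operatorname{Lip}F<\gamma$, then uniqueness follows from a weighted energy estimate. In Theorem~\ref{t1} the ratio $\operatorname{Lip}F/\gamma$ is arbitrary.

2) Existence of stationary measures for Ginzburg--Landau equations in the whole space was proved in \cite{EH,Rou}. For homogeneous forces, the uniqueness theorems known to us use a dissipative drift (e.g.\ \cite{SZZ}), the special structure of the Burgers equation \cite{BCK,DGR}, a small coupling \cite{DHYZ}, or a Gibbs measure with a log-Sobolev inequality \cite{BDW}. None of these is available here. The closest results for CGL and Schr\"odinger equations, \cite{NZ,NP}, allow power nonlinearities and need no small parameter, but their noise has finite energy.

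3) Stabilisation by fast oscillations on a fixed torus is known for deterministic equations \cite{AW}. Eq.~\eqref{eff} is a damped and driven Hartree equation for random fields, cf.\ \cite{CdS}. The passage from a block to the whole space in Section~\ref{s3} follows the idea of the Dobrushin--Shlosman criterion \cite{DS}, and a comparison with a periodic problem is also used in \cite{BDW}.

4) Boundedness of $DF$ is essential for our proof, so the pure cubic nonlinearity is not covered. Also $F$ is fixed as $h\to0$. So we stay below the kinetic scaling of \cite{DK}, where the limiting spectrum is changed by the nonlinearity.
\end{remark}

\subsection{Examples}

\begin{example}
The theorems apply to $f(r)=\varkappa/(1+r)$ with any real $\varkappa$. After a gauge transformation, which preserves the law of $\eta$, this gives the focusing and defocusing saturable Kerr nonlinearities $\pm i|\varkappa|\,|u|^2u/(1+|u|^2)$. They also apply to $\pm i|u|^{2p}u$, $p\in\mathbb N$, smoothly cut off at an arbitrarily high level.
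\end{example}

\begin{example}
Fix a finite $L\ge h_0^{-1}$ and let $\e\le L^{-1}$. Covering the torus by unit balls, we get from \eqref{sync}
\[
\EE\|u(t;u_0)-u(t;u_0')\|\le CL^{M+d}e^{-\gamma't}\big(1+\|u_0\|_\infty+\|u_0'\|_\infty\big)^M .
\]
The right-hand side does not involve $\e$, and the left-hand side is unchanged in the interaction representation. So the bound passes to the $L^2$ dual-Lipschitz distance between any limiting laws as $\e\to0$. These limits are what the resonant effective equation of \cite{HKM,HK} describes, and we see that its mixing rate does not deteriorate as $L$ grows.
\end{example}

\section{Proof of Theorem \ref{t1}}\label{s3}

Everywhere below $h$ is small enough in terms of the parameters which have been fixed. We denote
\[
\ell=\ln(1/h),\qquad R=h^{-1}\ell^2,\qquad L_0=h^{-1}\ell^3 .
\]
Let $J_tv$ be the derivative of $u(t;u_0)$ with respect to $u_0$ in the direction $v$. It solves the equation $\dot v=\cL_0v+DF(u)v$.

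\begin{lemma}\label{main}
Let $L\le L_0$ and $\gamma_2<\gamma$. If $K$ is fixed and large enough, and $T=K\ell$, then for all $u_0$ with $\|u_0\|_\infty\le h^{-5}$ and all $v\in L^2$,
\[
\EE\|J_Tv\|\le e^{-\gamma_2T}\|v\| .
\]
\end{lemma}

This is the main step, and Section~\ref{s4} is devoted to it. The other tools are elementary. Since $d\le3$, Parseval's identity gives
\begin{equation}\label{lin}
\|e^{t\cL_0}\|_{L^2\to L^2}\le e^{-\gamma t},\qquad \|e^{t\cL_0}\delta_x\|\le Ce^{-\gamma t}(1+t^{-3/4}).
\end{equation}
So if $\dot v=\cL_0v+\xi$ with $|\xi|\le C|v|$, then by Duhamel's formula
\begin{equation}\label{crude}
\|v(t)\|\le e^{Ct}\|v(0)\|,\qquad \|v(t)\|_\infty\le Ce^{Ct}(1+t^{-3/4})\|v(0)\| .
\end{equation}
We also have
\begin{equation}\label{L1}
\int e^{|x|/R}\,|e^{t\cL_0}\delta_0|\,dx\le Ch^{-3/2}e^{-\gamma t/2}(1+t^{-3/4}).
\end{equation}
For $L\le\e^{-1}$ this follows from \eqref{lin} and the Cauchy inequality. For $L>\e^{-1}$ we use that on $\R^d$ the modulus of the kernel is $(1+\e^{-2})^{d/4}e^{-\gamma t}$ times the heat kernel at time $(1+\e^{-2})t$.

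Next we show that perturbations travel with speed $O(\e^{-1})$. Let $L>L_0$, so that $h=\e$, and let $\Pi$ be a cube with side $L_0$ and centre $x_0$. Restricting $u_0$ and $W$ to $\Pi$, we get a solution $\tilde u$ on $\T_{L_0}$, with linearisation $\tilde J$. To compare it with $u$, we lift all functions to $\R^d$.

\begin{lemma}\label{loc}
i) Let $L\ge R$ and $|\nabla\varphi|\le\e$. If $\dot v=\cL_0v+\xi+\xi'$ with $|\xi|\le C|v|$, then
\[
\|e^\varphi v(t)\|\le e^{Ct}\Big(\|e^\varphi v(0)\|+\int_0^t\|e^\varphi\xi'\|\,ds\Big).
\]

ii) Let $L>L_0$, $\omega=e^{-\e|x-x_0|}$, $|u_0|\le h^{-4}e^{|x-x_0|/R}$, and let $v$ be supported in $\Pi$. Then for any fixed $K$ and $t\le K\ell$,
\[
\EE\|\omega(u-\tilde u)(t)\|^2\le e^{-c\ell^3},\qquad \EE\|\omega(J_tv-\tilde J_tv)\|\le e^{-c\ell^3}\|v\| .
\]
\end{lemma}

\begin{proof}
Assertion i) holds since
\[
\langle(1+i\e^{-1})\Delta v,e^{2\varphi}v\rangle\le-\|e^\varphi\nabla v\|^2+C\|e^\varphi\nabla v\|\,\|e^\varphi v\|\le C\|e^\varphi v\|^2 .
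\]
The data and the forces for $u$ and $\tilde u$ coincide if $|x-x_0|\le L_0/3$, and $\e L_0=\ell^3$. So the same inequality and It\^o's formula give the first bound in ii). To get the second one, apply i) with $\xi'=(DF(u)-DF(\tilde u))\tilde J_tv$. Here $\|\omega\xi'\|\le C\|\omega(u-\tilde u)\|\,\|\tilde J_tv\|_\infty$, the last factor is estimated by \eqref{crude}, and the initial difference is supported outside $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $\gamma_2\in(\gamma',\gamma)$, take $K\ge6/\gamma$ as in Lemma~\ref{main}, and put $T=K\ell$. Choose $q\ge1$ so large that
\begin{equation}\label{q}
e^{CT}h^q\le he^{-\gamma T},
\end{equation}
where $C$ is the constant in \eqref{crude}. Divide $\T_L$ into equal cubes $Q$ with side between $R$ and $2R$ (a single cube if $L<R$). Let $x_Q$ be their centres, and set
\[
\varrho(Q,Q')=\frac{|x_Q-x_{Q'}|}R,\quad m_Q(u)=\sup_xe^{-|x-x_Q|/R}|u(x)|,\quad \Lambda_Q(u)=1+(h^3m_Q(u))^q .
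\]
Note that $\Lambda_Q\le e^{q\varrho(Q,Q')}\Lambda_{Q'}$.

i) {\it A priori bounds.} We have $u(t)=e^{t\cL_0}u_0+\zeta(t)+\int_0^te^{(t-s)\cL_0}F(u)\,ds$, and by \eqref{L1} the last term is at most $Ch^{-3/2}$. The $x$-derivatives of the homogeneous Gaussian field $\zeta$ have bounded variances. Hence $\|[\zeta]\|_{(p)}\le C_p$ and $\|m_Q(\zeta)\|_{(p)}\le C_p\ell$. Using \eqref{L1} and $e^{-\gamma T/2}\le h^3$, we find that
\begin{equation}\label{apr}
\sup_{t\ge0}\big\|[u(t;0)]\big\|_{(p)}\le C_ph^{-3/2},\qquad \EE\big(h^3m_Q(u(T))\big)^q\le(2h)^q\Lambda_Q(u_0).
\end{equation}

ii) {\it One step.} We claim that for all $u_0\in\cX$ and all $v$ supported in a cube $Q'$,
\begin{equation}\label{step}
\sum_Qe^{\varrho(Q,Q')}\,\EE\Big(\Lambda_Q(u(T))\,\|J_Tv\|_{L^2(Q)}\Big)\le e^{-\gamma'T}\Lambda_{Q'}(u_0)\|v\| .
\end{equation}
Let $\|v\|=1$. If $\varrho=\varrho(Q,Q')\ge10$, then Lemma~\ref{loc}.i) with $\varphi=\e\operatorname{dist}(x,Q')$ gives $\|J_Tv\|_{L^2(Q)}\le e^{CT-\ell^2\varrho/2}$. By \eqref{apr} such cubes contribute in total at most $e^{-\ell^2}\Lambda_{Q'}(u_0)$.

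There are boundedly many other cubes. By \eqref{crude}, \eqref{q} and \eqref{apr}, each of them contributes at most
\[
C\,\EE\|J_Tv\|_{L^2(Q)}+C_q\,he^{-\gamma T}\Lambda_{Q'}(u_0).
\]
If $m_{Q'}(u_0)>h^{-4}$, then $\Lambda_{Q'}(u_0)\ge h^{-q}$, and the first term is bounded by the second one in view of \eqref{crude} and \eqref{q}. Otherwise $|u_0|\le h^{-5}$ within distance $L_0$ from $x_{Q'}$. If $L\le L_0$, we apply Lemma~\ref{main} to $u$. If $L>L_0$, we apply it to $\tilde u$ with $x_0=x_{Q'}$ and use Lemma~\ref{loc}.ii), noting that $\omega\ge e^{-C\ell^2}$ on $Q$. In both cases $\EE\|J_Tv\|_{L^2(Q)}\le2e^{-\gamma_2T}$. As $\gamma_2>\gamma'$, this proves \eqref{step}.

iii) {\it Iteration.} Let $Q_0$ contain the origin, and put
\[
\cN(u,v)=\sum_Qe^{-\varrho(Q,Q_0)}\Lambda_Q(u)\|v\|_{L^2(Q)} .
\]
Splitting $v$ over the cubes, we get from \eqref{step} and the Markov property that
\[
\EE\,\cN\big(u(jT),J_{jT}v\big)\le e^{-\gamma'jT}\cN(u_0,v),\qquad j\ge0 .
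\]
For $jT\le t\le(j+1)T$ we have $\|J_tv\|_{L^2(B)}\le Ce^{CT}\cN(u(jT),J_{jT}v)$. This follows from Lemma~\ref{loc}.i) with $\varphi=-|x|/R$, or from \eqref{crude} if there is one cube. Now take $v=u_0'-u_0$ and integrate over the initial data $u_0+\theta v$, $0\le\theta\le1$. Since $e^{CT}$ is a power of $h$ and $m_Q(u)\le CR(1+\varrho(Q,Q_0))[u]$, we arrive at \eqref{sync}.

iv) {\it The stationary measure.} Let $u^s$ be the solution which vanishes at time $-s$. It is homogeneous. By \eqref{sync} and \eqref{apr}, as $s\to\infty$ the fields $u^s(t)$ converge in probability in $L^2(e^{-|x|}dx)$. The limit $u^{st}$ is an adapted, homogeneous and stationary solution. By Fatou's lemma it satisfies the first bound in \eqref{apr}. Let $\mu_{\e,L}$ be its law. Taking $u_0'=u^{st}(0)$ in \eqref{sync} and increasing $M$, we get \eqref{mix}. So for every $u_0\in\cX$ the law of $u(t;u_0)$ converges to $\mu_{\e,L}$ on each ball. By dominated convergence there is no other stationary measure.
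\end{proof}

\section{Proof of Lemma \ref{main}}\label{s4}

In this section $h^{-1}\le L\le L_0$ and $N=L^d$. We write $X\lesssim Y$ if for every fixed $\theta>0$ we have $X\le h^{-\theta}Y$ when $h$ is small. An event is {\it overwhelming} if for every fixed $p$ its probability is at least $1-h^p$ when $h$ is small. We put $S=\ell^{1/2}$, so that $e^{CS}\lesssim1$ and $\ell^C=e^{o(S)}$.

Let $U_t=e^{t\cL}$ and $G(u)=F(u)-i\nu_*u$. Then \eqref{eq} reads $\dot u=\cL u+G(u)+\eta$, and $U_t$ obeys \eqref{lin}. By the choice of $\nu_*$ and since $G$ is odd,
\begin{equation}\label{cent}
\EE G(z)=0,\qquad\EE DG(z)=0,\qquad \EE D^2G(z)=0 .
\end{equation}
We use Gronwall's lemma in the following form. If $y(0)=0$ and $\dot y=\cL y+\xi+\xi'$ with $\|\xi\|\le C\|y\|$, then for $p\ge1$
\begin{equation}\label{gron}
\|y(t)\|_{(p)}\le Ce^{Ct}\sup_{t'\le t}\Big\|\int_0^{t'}U_{t'-s}\xi'(s)\,ds\Big\|_{(p)} .
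\end{equation}
We also use Gaussian concentration \cite{Led}. If a functional $X$ of the noise is $\lambda$-Lipschitz in the Cameron--Martin directions, then $\PP(|X-\EE X|>s\lambda)\le2e^{-cs^2}$. A Cameron--Martin shift of unit norm changes $z(t)$ by at most $C$, both in $L^2$ and in $L^\infty$.

\subsection{Oscillatory estimates}

Let $\mathsf p_\sigma$ be the heat kernel on the circle $\R/L\Z$. It has unit mass. Together with Poisson's formula this gives, for $k_0\in\R$ and $k'\ne0$,
\begin{equation}\label{poi}
\Big|L^{-1}\sum_ke^{-\sigma(k-k_0)^2+ikx}\Big|\le\mathsf p_\sigma(x),\qquad \int_{-t}^t\mathsf p_\sigma(2sk'/\e)\,ds\le\frac\e{|k'|}+\frac{2t}L .
\end{equation}

\begin{lemma}\label{weyl}
Let $\tau=h^\alpha$ with a fixed $\alpha\in(0,1)$. There is a symmetric set $E_\tau\supset[-\tau,\tau]$ of measure at most $3\tau$ such that for $s\in[-\ell,\ell]\setminus E_\tau$, $\sigma\ge\tau$ and $k_0,x\in\R^d$,
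\[
\Big|L^{-d}\sum_ke^{-(\sigma+is/\e)|k-k_0|^2+ik\cdot x}\Big|\le h^{d/2}\tau^{-3}.
\]
\end{lemma}

\begin{proof}
We may assume that $\sigma=\tau$, since a sum with a larger $\sigma$ is an average of such sums with shifted $x$, multiplied by unimodular factors. The sum is a product of $d$ one-dimensional sums, to which we apply Weyl's differencing. We write the squared modulus of one of them as a double sum over $k$ and $k+k'$, and sum over $k$ using \eqref{poi}. This bounds it by
\[
\Theta(s)=L^{-1}\sum_{k'}e^{-\tau k'^2/2}\,\mathsf p_{2\tau}(2sk'/\e).
\]
By \eqref{poi}, $\int_{-\ell}^\ell\Theta\,ds\le C\e\ln(L/\tau)+C\ell\tau^{-1/2}L^{-1}\lesssim h\tau^{-1/2}$. So $\Theta\le h\tau^{-2}$ outside a symmetric set of measure at most $\tau$.
\end{proof}

A deterministic real function $\phi(t,x)$ is called {\it slow} if $|\phi|\le C$ and $|\nabla\phi|\le h^{1/2}$. Let $g=g^\phi$ be the complex Gaussian field defined by
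\[
\dot g=\cL g+i\phi g+\eta,\qquad g(0)=0,
\]
and let $\cU(t,s)$ be the propagator of $\cL+i\phi$. Since $\phi$ is real, $\|\cU(t,s)\|\le e^{-\gamma(t-s)}$. By Duhamel's formula and \eqref{lin},
\begin{equation}\label{row}
\|\cU(t,s)^*\delta_x-U_{t-s}^*\delta_x\|\le C .
\end{equation}

\begin{lemma}\label{gauss}
If $\phi$ is slow and $t\le\ell$, then the covariance operator $\Gamma(t)$ of $g(t)$ has norm at most $C$, and $\big|\EE|g(t,x)|^2-\rho(t)\big|\lesssim h^{1/8}$ for every $x$.
\end{lemma}

\begin{proof}
The first assertion follows from the bound on $\|\cU\|$. Let $\Gamma_0(t)$ be the Fourier multiplier with symbol $n_t$. Subtracting the equations for $\Gamma$ and $\Gamma_0$, we get
\[
\EE|g(t,x)|^2-\rho(t)=\int_0^t\big\langle i[\phi,\Gamma_0(s)]\psi,\psi\big\rangle\,ds,\qquad\psi=\cU(t,s)^*\delta_x .
\]
The commutator has norm at most $Ch^{1/2}$, since $\phi$ is slow and $\Gamma_0$ is the convolution with a periodised Schwartz function. By \eqref{row}, $\|\Gamma_0\psi\|\le C$. So the integrand is at most
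\[
C\min\big(h^{1/2}\|\psi\|^2,\|\psi\|\big)\le Ch^{1/8}\|\psi\|^{5/4}\le Ch^{1/8}\big(1+(t-s)^{-15/16}\big).\qedhere
\]
\end{proof}

The next lemma says that the part of a nonlinearity which is neither constant nor linear in the noise averages out.

\begin{lemma}\label{chaos}
Let $t\le\ell$. Let either $g=g^\phi$ with a slow $\phi$ and $\rho_s=\rho(s)$, or $g=z$ and $\rho_s=\rho(\infty)$. Let $H_{s,x}:\C\to\C$ be deterministic maps such that $|D^jH_{s,x}|\le\fm(s,x)$ for $j=1,2,3$. Assume that $H_{s,x}$ and $DH_{s,x}$ have zero mean under the complex Gaussian law with variance $\rho_s$. Then
\[
\EE\Big\|\int_0^tU_{t-s}H(g(s))\,ds\Big\|^2\lesssim h^{1/8}\int_0^t\|\fm(s)\|^2ds .
\]
The same is true with $U_{t-s}$ replaced by $U_s^*$.
\end{lemma}

\begin{proof}
At a point $X=(s,x)$ write
\[
H_X(g_X)=\EE H_X(g_X)+\big(\EE DH_X(g_X)\big)g_X+H_X^\perp .
\]
The derivative of a Gaussian average with respect to the variance is a quarter of the average of the Laplacian. So by Lemma~\ref{gauss} both expectations here are $\lesssim h^{1/8}\fm(X)$, and it remains to treat $H^\perp$.

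Let $\Gamma(X,X')=\EE g_X\bar g_{X'}$. Then
\begin{equation}\label{cov}
\big|\EE H_X^\perp\overline{H_{X'}^\perp}\big|\le C\fm(X)\fm(X')|\Gamma(X,X')|^2 .
\end{equation}
Indeed, replace $g_{X'}$ by $\theta g_{X'}+\sqrt{1-\theta^2}g'_{X'}$, where $g'$ is an independent copy of $g$. By Gaussian integration by parts, the expectation and its first derivative in $\theta$ vanish at $\theta=0$, and the second derivative is bounded by the right-hand side of \eqref{cov}. Moreover,
\[
\int|\Gamma(X;s',x')|^2dx'\le\|\Gamma(s')\|\,\EE|g_X|^2\le C .
\]
So by Schur's test the integral of \eqref{cov} over $x,x'$ is at most $C\|\fm(s)\|\,\|\fm(s')\|$.

Take $\tau=h^{1/8}$ and expand the squared norm as an integral over $s,s'$. If $s-s'\in E_\tau$, we bound the integrand by $C\|\fm(s)\|\,\|\fm(s')\|$ using the Cauchy inequality. These pairs contribute at most $C\tau\int\|\fm\|^2$. For the other pairs Lemma~\ref{weyl} with $\sigma=2t-s-s'\ge|s-s'|\ge\tau$ shows that the kernel of $U_{t-s'}^*U_{t-s}$ is bounded by $h^{1/2}\tau^{-3}=h^{1/8}$. This proves the estimate. For $U_s^*$ the argument is the same with $\sigma=s+s'$.
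\end{proof}

Among the terms linear in the noise, only the multiplication by a potential with very low frequencies survives.

\begin{lemma}\label{linear}
Let $t\le\ell$, $0<\alpha\le1/4$, and $g=g^\phi$ with a slow $\phi$. Let $V,V'$ be deterministic functions, and assume that the Fourier coefficients $\hat V(s,k')$ vanish for $|k'|\le h^{1-\alpha}$. Then
\[
\EE\Big\|\int_0^tU_{t-s}(Vg+V'\bar g)\,ds\Big\|^2\lesssim h^{\alpha/12}\int_0^t\big(\|V\|^2+\|V'\|^2\big)\,ds .
\]
\end{lemma}

\begin{proof}
Put $\tau=h^{\alpha/6}$ and $t_j=j\tau$, and set $g=0$ for negative times. For $s\in[t_j,t_{j+1}]$ replace $g(s)$ by $U_{s-t_{j-1}}g(t_{j-1})$. By Duhamel's formula, \eqref{lin} and Lemma~\ref{gauss}, the error has variance at most $C\tau^{1/2}=Ch^{\alpha/12}$ at each point. So its contribution is acceptable.

Let $I=[t_j,t']$ be the part of the $j$-th interval which lies in $[0,t]$. As $\|\Gamma\|\le C$, the mean square of the $V$-term over $I$ is at most $C$ times the squared Hilbert--Schmidt norm of $\int_IU_{t'-s}V(s)U_{s-t_{j-1}}ds$. For the $V'$-term the last factor is replaced by its complex conjugate. In the orthonormal Fourier basis the first squared norm is bounded by
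\[
\sum_{k'}\int_I\int_I|\hat V(s,k')|\,|\hat V(s',k')|\,|M_-|\,ds\,ds',
\]
and the second one by the same expression with $V'$ and $M_+$. Here
\[
M_\pm=L^{-d}\sum_k\exp\Big(-\sigma_1|k+k'|^2-\sigma_2|k|^2+i\e^{-1}(s-s')\big(|k+k'|^2\pm|k|^2\big)\Big),
\]
where $\sigma_1,\sigma_2\ge0$, and $\sigma=\sigma_1+\sigma_2=2(t'-t_{j-1})\ge2\tau$ does not depend on $s,s'$.

The phase in $M_-$ is affine in $k$. Completing the square and using \eqref{poi}, we get $|M_-|\le\prod_{l=1}^d\mathsf p_\sigma(2(s-s')k'_l/\e)$. We integrate the factor with the largest $|k_l'|$ and bound the others by $C\tau^{-1/2}$. For $|k'|\ge h^{1-\alpha}$ this gives $\int_I|M_-|\,ds'\le C\tau^{-1}h^\alpha$.

To $M_+$ we apply Lemma~\ref{weyl} with $h^{1/8}$ in place of $\tau$. It shows that $|M_+|\le h^{1/8}$ unless $2(s-s')\in E_{h^{1/8}}$. Always $|M_+|\le C\tau^{-3/2}$. So in both cases $\int_I|M_\pm|\,ds'\le C\tau^{-3/2}h^{\alpha/2}$. We use Schur's test on each $I$ and the Cauchy inequality for the sum over the $\lesssim\tau^{-1}$ intervals. The resulting factor is $\tau^{-5/2}h^{\alpha/2}=h^{\alpha/12}$.
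\end{proof}

\subsection{Contraction near the Gaussian field}

For $0\le t\le S$ we write $z=z^o+g^0$. Here the old part $z^o(t)=U_tz(0)$ is $\cF_0$-measurable, and $g^0$ (that is, $g^\phi$ with $\phi=0$) is independent of $\cF_0$. Put
\[
G_t(\xi)=\EE G(\xi+g^0(t,x)),\qquad \xi\in\C .
\]
The map $G$ is $i$ times the gradient of a real radial function, and so is $G_t$. Therefore
\begin{equation}\label{ham}
G_t(0)=0,\qquad\operatorname{Re}\big(\bar\xi\,G_t(\xi)\big)=0,\qquad DG_t(\xi)v=i\beta_t(\xi)v+\mathsf c_t(\xi)\bar v,
\end{equation}
where $\beta_t$ is real, and $\beta_t,\mathsf c_t$ are bounded and Lipschitz.

Let $\chi$ be a smooth even real cutoff, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Let $P_\alpha$ be the Fourier multiplier with symbol $\chi(k/h^{1-\alpha})$. It is bounded in $L^\infty$ and has rank at most $C(h^{1-\alpha}L)^d$. We call $z(0)$ {\it typical} if
\begin{equation}\label{typ}
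\int_0^Se^{\gamma t}\|z^o\|_\infty\,dt\le\ell^2,\qquad \int_0^S\|P_{1/4}\beta_t(z^o)\|^2dt\le h^{1/2}N .
\end{equation}
This is an overwhelming event. Indeed, the first integral has mean at most $CS\ell^{1/2}$ and Lipschitz constant $CS$. By \eqref{cent}, $\EE\beta_t(z^o)=0$. Each Fourier coefficient of $\beta_t(z^o)$ is a $C$-Lipschitz functional of the noise, and so has second moment at most $C$. Hence the second integral has mean at most $CSh^{3/4}N$. Its square root has Lipschitz constant $CS^{1/2}$, and $N\ge h^{-1}$.

Given a random background field $\fu$, we consider the equation for a difference of two solutions and its linearisation:
\begin{equation}\label{diff}
\dot w=\cL w+G(\fu+w)-G(\fu),\qquad\qquad\dot w=\cL w+DG(\fu)w .
\end{equation}

\begin{lemma}\label{key}
Fix $\gamma_1<\gamma$ and $p\ge2$. Let $w$ solve one of the equations \eqref{diff}, with an $\cF_0$-measurable $w(0)\in L^2$ of any size. On the event where $z(0)$ is typical and
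\begin{equation}\label{good}
\int_0^S\EE_0\min\big(1,\|\fu-z\|_\infty^2\big)\,dt\le e^{-\ell^{3/4}},
\end{equation}
we have $\EE_0\|w(S)\|^p\le e^{-p\gamma_1S}\|w(0)\|^p$.
\end{lemma}

\begin{proof}
It suffices to consider the first equation, since the second one is its limit for small $w(0)$. We condition on $\cF_0$ and treat $z^o$ and $w(0)$ as deterministic. Put $\varkappa=\|w(0)\|$.

i) {\it An approximate solution.} Define the coherent part $w^0$ by the deterministic equation
\[
\dot w^0=\cL w^0+G_t(z^o+w^0)-G_t(z^o),\qquad w^0(0)=w(0).
\]
The nonlinear term differs from $G_t(w^0)$ by at most $C\min(1,|z^o|)|w^0|$. By \eqref{ham}, $G_t(w^0)$ is orthogonal to $w^0$. By \eqref{typ}, $\int_0^S\min(1,\|z^o\|_\infty)\,dt\le C\ln\ell$. So the energy estimate gives
\begin{equation}\label{w0}
\|w^0(t)\|\le\ell^Ce^{-\gamma t}\varkappa .
\end{equation}
Let $\alpha=1/400$, and put
\[
A=DG_t(z^o+w^0)-DG_t(z^o),\qquad \phi=P_\alpha\big(\beta_t(z^o+w^0)-\beta_t(z^o)\big).
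\]
Then $\phi$ is slow and $\|\phi\|\le C\|w^0\|$. Since $\phi$ has $\lesssim h^{-\alpha d}$ Fourier modes,
\begin{equation}\label{sup}
\lambda:=\sup_{t,x}|\phi|\lesssim h^{-3\alpha/2}N^{-1/2}\varkappa .
\end{equation}
The incoherent part is $w^1=g^\phi-g^0$. It is Gaussian and solves $\dot w^1=\cL w^1+i\phi g^\phi$. So by \eqref{w0} and Lemma~\ref{gauss}, the sum $\tilde w=w^0+w^1$ satisfies
\begin{equation}\label{wt}
\|\tilde w(t)\|_{(p')}\le C_{p'}\,\ell^Ce^{-\gamma t}\varkappa\qquad\text{for all }p'\text{ and }t\le S .
\end{equation}

Note that $z+\tilde w=z^o+w^0+g^\phi$. Hence $y=w-\tilde w$ solves
\[
\dot y=\cL y+G(\fu+w)-G(\fu+\tilde w)+\xi_1+\xi_2+\xi_3+\xi_4,\qquad y(0)=0,
\]
where
\begin{align*}
\xi_1&=\big(G(\fu+\tilde w)-G(\fu)\big)-\big(G(z+\tilde w)-G(z)\big),\\
\xi_2&=G(z^o+w^0+g^\phi)-G(z^o+g^\phi)-\big(G_t(z^o+w^0)-G_t(z^o)\big)-Ag^\phi,\\
\xi_3&=(A-i\phi)g^\phi,\\
\xi_4&=G(z^o+g^\phi)-G(z^o+g^0).
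\end{align*}
We now estimate the integrals $\Xi_j(t)=\int_0^tU_{t-s}\xi_j\,ds$ for $t\le S$.

ii) {\it The first three terms.} We have $|\xi_1|\le C\min(1,|\fu-z|)|\tilde w|$. So by \eqref{good} and \eqref{wt}, $\|\Xi_1\|_{(1)}\le\ell^Ce^{-\ell^{3/4}/2}\varkappa$. Lemma~\ref{chaos} applies to $\xi_2$ with $\fm=C|w^0|$. By \eqref{ham} and the choice of $\phi$, Lemma~\ref{linear} applies to $\xi_3$ with $\|V\|+\|V'\|\le C\|w^0\|$. Hence $\|\Xi_2\|_{(2)}+\|\Xi_3\|_{(2)}\lesssim h^{\alpha/24}\varkappa$.

iii) {\it The phase modulation does not act back.} For any slow $\psi$ put
\[
\cE(\psi)=\int_0^tU_{t-s}\big(G(z^o+g^\psi)-G_s(z^o)\big)\,ds,
\]
so that $\Xi_4=\cE(\phi)-\cE(0)$. We subtract $DG_s(z^o)g^\psi$ from the integrand and apply Lemma~\ref{chaos} with $\fm=C$ to the result. In the subtracted term, the part $i\big(P_{1/4}\beta_s(z^o)\big)g^\psi$ is estimated by \eqref{typ}, and the rest by Lemma~\ref{linear} with exponent $1/4$. Thus, uniformly in $\psi$,
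\begin{equation}\label{E}
\|\cE(\psi)\|_{(2)}\lesssim h^{1/96}N^{1/2}.
\end{equation}

We need a bound proportional to $\varkappa$, and we get it by interpolation. Assume that $\lambda>0$ and put $\phi_1=\phi/\lambda$. By Bernstein's inequality, $\theta\phi_1$ is slow for $0\le\theta\le1+\lambda$. For $g=g^{\theta\phi_1}$ we have
\[
\partial_\theta g(t)=\int_0^t\cU(t,s)\,i\phi_1g\,ds,\qquad \partial_\theta^2g(t)=2\int_0^t\cU(t,s)\,i\phi_1\partial_\theta g\,ds .
\]
By \eqref{row} and Lemma~\ref{gauss}, the Gaussian field $\partial_\theta g$ has variance $\lesssim1$ at each point. So $\big\||\partial_\theta g|^2\big\|_{(2)}+\|\partial_\theta^2g\|_{(2)}\lesssim N^{1/2}$, and therefore $\|\partial_\theta^2\cE(\theta\phi_1)\|_{(2)}\lesssim N^{1/2}$. Comparing $\partial_\theta\cE$ with a difference quotient of step $h^{1/192}$ and using \eqref{E}, we obtain $\|\partial_\theta\cE\|_{(2)}\lesssim h^{1/192}N^{1/2}$. We integrate over $0\le\theta\le\lambda$ and use \eqref{sup}:
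\[
\|\Xi_4\|_{(2)}\lesssim h^{1/192-3/800}\varkappa\le h^{1/1000}\varkappa .
\]

iv) By steps ii), iii) and \eqref{gron}, $\|y(S)\|_{(1)}\le e^{-\ell^{3/4}/3}\varkappa$. By \eqref{crude} and \eqref{wt}, $\|y(S)\|_{(2p)}\le e^{CS}\varkappa$. So by H\"older's inequality $\|y(S)\|_{(p)}\le e^{-c_p\ell^{3/4}}\varkappa$. Adding \eqref{wt} and recalling that $S=\ell^{1/2}$, we get the assertion.
\end{proof}

We say that an adapted field $\fu$ is {\it close to $z$} on a time interval if, for some fixed $c>0$ and every fixed $p$, we have $\big\|\,\|\fu(t)-z(t)\|_\infty\big\|_{(p)}\le h^c$ on this interval when $h$ is small.

\begin{corollary}\label{iter}
Fix $\gamma_1<\gamma$, $p\ge2$ and $K$. Let $\fu$ be close to $z$ on $[s,t]\subset[0,K\ell]$. Then any adapted solution of either equation in \eqref{diff} satisfies
\[
\|w(t)\|_{(p)}\lesssim e^{-\gamma_1(t-s)}\|w(s)\|_{(2p)} .
\]
\end{corollary}

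\begin{proof}
Divide $[s,t]$ into steps of length $S$ and a shorter last step, on which we use \eqref{crude}. By Chebyshev's inequality with high moments, at each full step the shifted conditions \eqref{typ} and \eqref{good} form an overwhelming event. On this event we use Lemma~\ref{key}. On its complement we use that $\|w\|\le e^{CK\ell}\|w(s)\|$ throughout $[s,t]$. As $e^{CK\ell}$ is a fixed power of $h$, the complement contributes at most $h^{p'}\|w(s)\|_{(2p)}$ for any fixed $p'$.
\end{proof}

\subsection{All solutions approach the Gaussian field}

\begin{lemma}\label{ms}
Fix $p\ge2$ and $K$. For any adapted solution $u$ of \eqref{eq} and $t\le K\ell$,
\[
\|u(t)-z(t)\|_{(p)}\lesssim e^{-\gamma t/2}\|u(0)-z(0)\|_{(2p)}+h^{1/16}N^{1/2}.
\]
\end{lemma}

\begin{proof}
The difference $y=u-z$ solves the first equation in \eqref{diff} with $\fu=z$ and with the additional force $G(z)$. By \eqref{cent} and Lemma~\ref{chaos}, for $t-s\le S$ the norm of $\int_s^tU_{t-s'}G(z)\,ds'$ has mean $\lesssim h^{1/16}N^{1/2}$. Its Lipschitz constant is $\lesssim1$, so all its moments obey the same bound. By \eqref{gron}, on a step of length $S$ the force changes the solution by $\lesssim h^{1/16}N^{1/2}$ in the norm $\|\cdot\|_{(p)}$. Now we iterate Lemma~\ref{key} with $\gamma_1=\gamma/2$ as in the previous proof. On the exceptional events we use that $\|y(t)\|_{(2p)}\le e^{Ct}(\|y(0)\|_{(2p)}+C_pN^{1/2})$.
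\end{proof}

A mean-square bound does not exclude coherent wave packets of small total mass, so it does not imply \eqref{good}. We first exclude them for one special solution.

\begin{lemma}\label{pw}
Let $u^*$ be the solution of \eqref{eq} with $u^*(0)=z(0)$. For every fixed $K$ it is close to $z$ on $[0,K\ell]$.
\end{lemma}

\begin{proof}
Put $u^*=z$ for negative times, and let $y=u^*-z$. Let $\theta>0$ be a small constant. We estimate $y(t)$ assuming that $u^*$ is close to $z$ up to time $t-\theta^2\ell$. This proves the lemma by an induction with a bounded number of steps.

i) The law of $y$ is invariant under rotations of $\C$, so $\EE y=0$. Let $J(t,s)$ be the propagator of $\cL+\mathbf 1_{\{t>0\}}DG(u^*)$. For $\mathbf e\in\{1,i\}$ put
\[
\psi(s)=\big(J(t,s)-U_{t-s}\big)^*\,\mathbf e\delta_x ,
\]
where the adjoint is taken in the real scalar product. The Malliavin derivative of $\langle y(t),\mathbf e\delta_x\rangle$ at time $s$ is the image of $\psi(s)$ under the adjoint of the bounded operator $b\,*$. The Clark--Ocone formula \cite[Section 1.3]{Nu} represents a centred functional as the It\^o integral of the conditional expectation of its Malliavin derivative. So by Burkholder's inequality
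\begin{equation}\label{CO}
\|\langle y(t),\mathbf e\delta_x\rangle\|_{(p)}^2\le C_p\int_{-\infty}^t\|\EE_s\psi(s)\|_{(p)}^2\,ds .
\end{equation}

ii) Let $t-s\ge\theta\ell$. There is an $\cF_s$-measurable unit vector $v$ such that
\[
\|\EE_sJ(t,s)^*\mathbf e\delta_x\|=\EE_s\langle J(t,s)v,\mathbf e\delta_x\rangle\le Ce^{C\theta^2\ell}\,\EE_s\|J(t-\theta^2\ell,s)v\| ,
\]
where we used \eqref{crude}. We estimate the last factor by Corollary~\ref{iter} for positive times and by \eqref{lin} for negative times. Thus $\|\EE_s\psi(s)\|_{(p)}\lesssim e^{C\theta^2\ell-\gamma(t-s)/2}$. If $\theta$ is small, these $s$ contribute $\lesssim h^{\gamma\theta/2}$ to \eqref{CO}.

iii) Let $t-s\le\theta\ell$, and put $k(s')=U_{t-s'}^*\mathbf e\delta_x$. The field $\psi$ solves the backward linearised equation with the force $DG(u^*)^*k$. So by the backward form of \eqref{gron} it suffices to estimate
\[
\Xi(s)=\int_s^t\mathbf 1_{\{s'>0\}}U_{s'-s}^*\,DG(u^*(s'))^*k(s')\,ds' .
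\]
Take $\tau=h^{1/100}$. By \eqref{lin}, the times with $t-s'\in E_\tau$ contribute at most $C\tau^{1/4}$. At the other times $\|k\|\le C\tau^{-3/4}$ and, by Lemma~\ref{weyl}, $\|k\|_\infty\lesssim\tau^{-3}N^{-1/2}$. For these times we replace $u^*$ by $z$. By Lemma~\ref{ms} the error is
\[
\lesssim\sup\|k\|_\infty\,\sup\|y\|_{(p)}\lesssim\tau^{-3}h^{1/16}.
\]
By \eqref{cent}, Lemma~\ref{chaos} applies to the integral with $z$, with $\fm=C|k|$. So the norm of this integral has mean $\lesssim h^{1/16}\tau^{-3/4}$. Its Lipschitz constant is $\lesssim\sup\|k\|_\infty\lesssim\tau^{-3}h^{1/2}$. Altogether $\|\Xi(s)\|_{(p)}\lesssim h^{1/400}$, and hence $\|\psi(s)\|_{(p)}\lesssim h^{1/400-C\theta}$.

iv) Fixing a small $\theta$, we get from \eqref{CO} that $\|y(t,x)\|_{(p)}\le h^{2c}$ for all $x$ and every fixed $p$, where $c\in(0,1/2)$ does not depend on $p$. It remains to take the supremum over $x$. We have $y(t)=\int_0^tU_{t-s}G(u^*)\,ds$, and the norm of $U_s$ from $L^2$ to $C^{1/4}$ is at most $Ce^{-\gamma s}(1+s^{-7/8})$. By Lemma~\ref{ms}, $\|u^*\|_{(p)}\le C_pN^{1/2}$. So the $C^{1/4}$-norm of $y(t)$ has all moments bounded by $h^{-2}$. Take a grid with mesh $h^{12}$. It has at most $h^{-40}$ points, and therefore
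\[
\big\|\,\|y(t)\|_\infty\big\|_{(p)}\le h^{2c-40/p}+Ch\le h^c
\]
for all large $p$, and hence for all $p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
Take a positive $\gamma_1\in(\gamma_2,\gamma)$ and put $T_1=9\ell/\gamma_1$. The difference $w=u-u^*$ solves the first equation in \eqref{diff} with $\fu=u^*$, and $\|w(0)\|_{(2p)}\le h^{-7}$. By Lemma~\ref{pw} and Corollary~\ref{iter}, $\|w(t)\|_{(p)}\le h$ for $T_1-1\le t\le T$. By \eqref{crude}, $\|w(t)\|_\infty\le C\|w(t-1)\|$. So $u$ is close to $z$ on $[T_1,T]$. We apply Corollary~\ref{iter} once more, now to the second equation in \eqref{diff} with $\fu=u$, and use \eqref{crude} on $[0,T_1]$:
\[
\EE\|J_Tv\|\lesssim e^{CT_1-\gamma_1(T-T_1)}\|v\| .
\]
Since $T_1$ does not depend on $K$, for large $K$ this gives the assertion.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

Let $u=u(\cdot\,;0)$, and fix a large $K$. The triple $(u,a,z)$ is homogeneous, so its moments at a point do not depend on the point. The field $a$ solves $\dot a=\cL a+i\phi a+\eta$ with $\phi(t)=\nu(\rho(t))-\nu_*$. Since $|\phi(t)|\le Ce^{-2\gamma t}$, for every $L\le\infty$ we have
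\begin{equation}\label{az}
\|a(t,x)-z(t,x)\|_{(2)}\le Ce^{-\gamma t}.
\end{equation}

i) Let $L\le L_0$ and $t\le K\ell$. The potential $\phi$ is slow, and $a=g^\phi$. The difference $y=u-a$ solves
\[
\dot y=\cL y+\big(G(u)-G(a)\big)+\big(F(a)-i\nu(\rho(t))a\big).
\]
Lemma~\ref{chaos} applies to the last term with $\fm=C$. So by \eqref{gron}, $\|y(t,x)\|_{(2)}\lesssim e^{Ct}h^{1/16}$ for $t\le\ell$. We use this for $t\le\theta\ell$, where $\theta$ is a small constant. For $\theta\ell\le t\le K\ell$ we use Lemma~\ref{ms} and \eqref{az}. We obtain that $\|y(t,x)\|_{(2)}\le h^c$, where $c>0$ does not depend on $K$.

ii) Let $L>L_0$ and $t\le K\ell$. By Lemma~\ref{loc}.ii) with $x_0=0$, we may replace $u$ on $B$ by the solution on $\T_{L_0}$. The same applies to $a$, since the proof of the first bound in that lemma uses only the Lipschitz constant of the nonlinearity. By Poisson's formula, the functions $\rho(t)$ for the periods $L$ and $L_0$ differ by at most $C/L_0$. Changing one to the other changes $a(t,x)$ by at most $C/L_0$ in mean square. So step i) gives the same bound with a smaller $c$.

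iii) Let $t>K\ell$. Let $u'$ and $a'$ solve \eqref{eq} and \eqref{eff} with zero data at time $t-K\ell$. By steps i) and ii), $\|u'(t,x)-a'(t,x)\|_{(2)}\le h^c$. By \eqref{az}, both $a(t,x)$ and $a'(t,x)$ are within $Ch^{\gamma K}$ of $z(t,x)$ in mean square. By \eqref{sync} with $\gamma'=\gamma/2$ and by \eqref{apr},
\[
\EE\|u(t)-u'(t)\|_{L^2(B)}\le Ch^{\gamma K/2-3M}.
\]
We interpolate this with the bound on fourth moments in \eqref{apr}. If $K$ is large, we get $\|u(t,x)-u'(t,x)\|_{(2)}\le h$. This proves the theorem. \qed

\medskip
To obtain Corollary~\ref{cor}, apply Theorem~\ref{t2} and \eqref{az} to the solutions $u^s$ from step iv) of Section~\ref{s3}, let $s\to\infty$, and use Fatou's lemma. The law of $z(0)$ does not depend on $\e$, and as $L\to\infty$ it converges to the Gaussian measure in the corollary.

\begin{thebibliography}{99}

\bibitem{AW} M. Al-Jaboori and D. Wirosoetisno, Navier--Stokes equations on the $\beta$-plane, {\it Discrete Contin. Dyn. Syst. B} 16 (2011).

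\bibitem{BCK} Y. Bakhtin, E. Cator and K. Khanin, Space-time stationary solutions for the Burgers equation, {\it J. Amer. Math. Soc.} 27 (2014).

\bibitem{BDW} R. Bauerschmidt, B. Dagallier and H. Weber, Holley--Stroock uniqueness method for the $\varphi^4_2$ dynamics, arXiv:2504.08606.

\bibitem{CdS} C. Collot and A.-S. de Suzzoni, Stability of equilibria for a Hartree equation for random fields, arXiv:1811.03150.

\bibitem{DS} R. Dobrushin and S. Shlosman, Constructive criterion for the uniqueness of Gibbs field, in {\it Statistical Physics and Dynamical Systems}, Birkh\"auser, 1985.

\bibitem{DHYZ} P. Duch, M. Hairer, J. Yi and W. Zhao, Ergodicity of infinite volume $\Phi^4_3$ at high temperature, arXiv:2508.07776.

\bibitem{DGR} A. Dunlap, C. Graham and L. Ryzhik, Stationary solutions to the stochastic Burgers equation on the line, {\it Comm. Math. Phys.} 382 (2021).

\bibitem{DK} A. Dymov and S. Kuksin, Formal expansions in stochastic model for wave turbulence 1: kinetic limit, {\it Comm. Math. Phys.} 382 (2021).

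\bibitem{EH} J.-P. Eckmann and M. Hairer, Invariant measures for stochastic PDE's in unbounded domains, {\it Nonlinearity} 14 (2001).

\bibitem{HK} G. Huang and S. Kuksin, On averaging and mixing for stochastic PDEs, arXiv preprint, 2022.

\bibitem{HKM} G. Huang, S. Kuksin and A. Maiocchi, Time-averaging for weakly nonlinear CGL equations with arbitrary potentials, {\it Fields Inst. Commun.} 75 (2015).

\bibitem{Led} M. Ledoux, {\it The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.

\bibitem{NP} V. Nersesyan and T. Pan, Polynomial mixing for the weakly damped stochastic nonlinear Schr\"odinger equation on the whole space, arXiv:2609.08935.

\bibitem{NZ} V. Nersesyan and M. Zhao, Exponential mixing for the white-forced complex Ginzburg--Landau equation in the whole space, arXiv:2308.04918.

\bibitem{Nu} D. Nualart, {\it The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

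\bibitem{Rou} J. Rougemont, Space-time invariant measures, entropy, and dimension for stochastic Ginzburg--Landau equations, arXiv:math/0005279.

\bibitem{SZZ} S. Shang, J. Zhai and T. Zhang, Ergodicity of stochastic reaction-diffusion equations on unbounded domains driven by space-time white noise, arXiv:2606.26619.

\end{thebibliography}

\end{document}
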